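\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\allowdisplaybreaks

\title[Large deviations for the undamped cubic Schr\"odinger equation]
{Large deviations and exit times for the undamped cubic Schr\"odinger
equation driven by L\'evy noise}
\author{Claude}
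\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop the long-time part of Freidlin--Wentzell theory for an equation
that has neither compactness nor dissipation: the cubic Schr\"odinger equation
on $\R^3$, forced at all times by a small, additive, spatially localized,
symmetric L\'evy noise. In the defocusing case the solution at any time
$1\ll t\le e^{a/\e}$ satisfies a large deviation principle (LDP) in $L^4(\R^3)$,
with a quasi-potential as rate function. Its orbit up to time $e^{a/\e}$ fills
the corresponding level set, and exit times obey the Arrhenius law.

In the focusing case the same holds below a positive scattering threshold $K^*$.
In particular the lifespan is at least $e^{(K^*-o(1))/\e}$, although mass and
energy keep the solution below the ground state only for times of order $1/\e$.
The proof shows that dispersion alone makes the solution forget its past.

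\vspace{3mm}
\noindent{\bf Keywords:} Freidlin--Wentzell theory; L\'evy noise; nonlinear
Schr\"odinger equation; quasi-potential; exit time; lifespan
\end{abstract}

\maketitle

\section{Introduction}

Freidlin--Wentzell theory \cite{FW} has two parts. The first is a large
deviation principle (LDP) for trajectories on a fixed time interval. The second
describes the system over times that are exponentially long in the inverse
noise intensity: which states it visits, how likely they are, and when it leaves
a given region. Most applications to rare events concern the second part.

For stochastic partial differential equations (SPDEs) on unbounded domains, the
first part is now well developed. Wu, Zhai and Zhu \cite{WZZ} proved it for
locally monotone equations with L\'evy noise, without any compact embedding.
For nonlinear Schr\"odinger equations on $\R^d$ it is due to Gautier \cite{G1}
for Gaussian noise and to Zhu, Liu and Zhai \cite{ZLZ} for L\'evy noise.

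The second part has so far relied on dissipation. This is true of the LDPs for
invariant measures in \cite{Ma,LTZ,WY} and of the general criterion in
\cite{BFZ}. For Schr\"odinger equations, the closest earlier work is Gautier's
study \cite{G2} of the exit problem. It needs a damping term, as does the recent
mixing theorem of Nersesyan and Pan \cite{NP}. Without damping, scattering is
known for certain multiplicative noises \cite{HRZ,FXZ}, but a persistent
additive noise pumps in mass forever.

In this paper we remove the dissipation as well. We consider
\begin{equation}\label{nls}
du^\e=i\big(\Delta u^\e+\mu|u^\e|^2u^\e\big)\,dt+dL^\e_t,
\qquad u^\e(0)=0,\qquad x\in\R^3,
\end{equation}
where $\mu=-1$ (defocusing) or $\mu=1$ (focusing), and $L^\e_t=\e L_{t/\e}$ for
a spatially localized L\'evy process $L$. The noise may be Gaussian or of pure
jump type, and it may be arbitrarily degenerate.

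Mass and energy are injected into \eqref{nls} at a rate of order $\e$ and are
never removed. The conservation laws therefore give bounds of order one only up
to times of order $1/\e$. This is also the time for which they keep a focusing
solution below the ground state threshold of \cite{DHR}; see \cite{MR} for
existence times obtained from mass and energy. Nondegenerate additive noise does
cause blow-up with positive probability \cite{dBD}.

We prove that the potential energy $\|u^\e\|_{L^4}^4$ nevertheless stays bounded
for exponentially long times. On these time scales the solution behaves in $L^4$
like a dissipative system with one stable equilibrium (Theorem \ref{main} and
Corollary \ref{exit}). To our knowledge, these are the first exit time
asymptotics, and the first exponential lower bound on the lifespan, for an
undamped nonlinear dispersive equation with persistent additive noise.

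The difficulty is the accumulated radiation, whose mass is exponentially large.
For the linear equation its intensity is of order $\e|x|^{-2}$, so it acts as a
time-dependent potential of critical size. Moreover, the $L^4$ norm of a wave of
age $t$ decays only like $t^{-3/4}$, which is not integrable. This rate is square
integrable, however, and our proof rests on making that cancellation survive the
nonlinearity. There are three steps.
\begin{enumerate}
\item Suppose a solution is small in $L^{3,\infty}$ apart from sparse bursts.
Then noise of age $t$ has influence $O(t^{-\beta})$ on it, with $\beta>1/2$.
\item The response to old noise is an odd function of independent blocks with
square summable influences. By concentration of measure it is small, outside an
event of negligible exponential order.
\item Together with a bound on the mass, this gives back the smallness in
$L^{3,\infty}$ and closes an induction in time.
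\end{enumerate}
The first step is related to the decay estimates for small time-dependent
potentials in \cite{RS}, and uses the inhomogeneous Strichartz estimates of
Foschi \cite{Fo} and Vilela \cite{Vi}. The second uses classical martingale
inequalities \cite{Pi}, and the idea of applying bounded differences only on a
good set (see e.g.\ \cite{Co}).

Section \ref{pre} fixes notation. Section \ref{res} states the hypotheses and
the main result, and reduces it to two properties, (M1) and (M2). Section
\ref{ske} treats the skeleton equation. The two properties are verified in
Sections \ref{sm1} and \ref{sm2}.

\section{Preliminaries}\label{pre}

Let $\N_0=\{0,1,2,\dots\}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We write
$\|\cdot\|_q$ for the norm of $L^q=L^q(\R^3;\mathbb C)$, $L^{q,s}$ for the
Lorentz spaces (normed in the usual way), and $L^pW=L^p(\R_+;W)$. Put
\[
r=\tfrac{100}{33},\qquad \beta=3\big(\tfrac12-\tfrac1r\big)=0.51,\qquad
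\kappa=\beta-\tfrac12=0.01,
\]
\[
X=L^r\cap L^4,\qquad Z=L^{3,\infty}\cap L^4,\qquad E=L^{8/3}\cap L^4 .
\]
The noise lives in the real Hilbert space
$Y=\{\phi:\langle x\rangle^4\phi\in H^3\}$. With $Y_0=W^{2,1}\cap H^2$ we have
$\|\phi\|_{Y_0}+\|\nabla\phi\|_{Y_0}\lesssim\|\phi\|_Y$.

Let $S(t)=e^{it\Delta}$, $\cR F(t)=\int_0^tS(t-s)F(s)\,ds$ and
$N(u)=i\mu|u|^2u$. We use the dispersive estimate
\begin{equation}\label{disp}
\|S(t)\phi\|_q\lesssim t^{-3(1/2-1/q)}\|\phi\|_{q'},\qquad 2\le q\le\infty .
\end{equation}
We also use the Strichartz estimates \cite{KT}:
$\|S(\cdot)\phi\|_{L^pL^q}\lesssim\|\phi\|_2$ and
$\|\cR F\|_{L^pL^q}\lesssim\|F\|_{L^{\tilde p'}L^{\tilde q'}}$, whenever both
pairs satisfy $2/p+3/q=3/2$, $2\le q\le6$. The endpoint estimates of
\cite[Theorem 1.4]{Fo} and \cite{Vi}, with both time exponents equal to $2$,
state that
\begin{equation}\label{fv}
\|\cR F\|_{L^2L^q}\lesssim\|F\|_{L^2L^{q_*}},\qquad
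4<q<12,\quad \tfrac1{q_*}=\tfrac1q+\tfrac23 .
\end{equation}
By real interpolation, \eqref{disp} for $2<q<\infty$ and \eqref{fv} remain true
when every spatial $L^b$ is replaced by $L^{b,2}$. Since
$\|\cR F(t)\|_2^2=2\,\mathrm{Re}\int_0^t(\cR F,F)\,ds$, the case $q=6$ gives
\begin{equation}\label{l2}
\|\cR F\|_{L^\infty L^2}\lesssim\|F\|_{L^2L^{6/5,2}} .
\end{equation}

A \emph{path} is a c\`adl\`ag function $\ell:\R_+\to Y$ with $\ell(0)=0$. The
solution $u=\Gamma(\ell)$ driven by $\ell$ is defined by
\begin{equation}\label{mild}
u=z(\ell)+\cR N(u),\qquad
z(\ell)=\int_0^\cdot S(\cdot-s)\,d\ell(s):=\ell+i\cR\Delta\ell .
\end{equation}
Thus $u^\e=\Gamma(L^\e)$. By \eqref{disp}, this is a Volterra equation in $L^4$
with kernel $t^{-3/4}$. The contraction principle, Gronwall's lemma and the
Strichartz pair $(8/3,4)$ give the following standard facts (cf.\ \cite{Ca}).

\begin{lemma}\label{loc}
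Equation \eqref{mild} has a unique maximal solution in
$L^\infty_{loc}([0,\tau);L^4)$, and $u-\ell\in C([0,\tau);H^1)$. If
$\tau<\infty$, then $\|u\|_4$ is unbounded on $[0,\tau)$. If $\|u\|_4\le B$ on
$[0,T]$ and $\sup_{[0,T]}\|\ell-\ell'\|_Y$ is small in terms of $B,T$, then
$\Gamma(\ell')$ exists on $[0,T]$ and
\[
\sup_{[0,T]}\|\Gamma(\ell)-\Gamma(\ell')\|_{L^2\cap L^4}
\le C(B,T)\sup_{[0,T]}\|\ell-\ell'\|_Y .
\]
\end{lemma}

We shall switch the noise off, or on, at a time $s$:
\[
\ell^{\le s}=\ell(\cdot\wedge s),\quad \ell^{>s}=\ell-\ell^{\le s},\qquad
u^{\le s}=\Gamma(\ell^{\le s}),\quad u^{>s}=\Gamma(\ell^{>s}).
\]
The \emph{blocks} of $\ell$ are $\ell_k=\ell^{\le k+1}-\ell^{\le k}$,
$k\in\N_0$. Their sizes are $m_k(\ell)=\sup_t\|\ell_k(t)\|_Y$ and
$m^0_k(\ell)=\sup_t\|\ell_k(t)\|_{Y_0}$.

\section{Hypotheses and main result}\label{res}

Let $L$ be a L\'evy process in $Y$. We assume:
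\begin{itemize}
\item[{\bf(H1)}] (Symmetry) $L$ and $-L$ have the same law.
\item[{\bf(H2)}] (Exponential moments) $\EE e^{\theta\|L_1\|_Y}<\infty$ for all
$\theta>0$.
\end{itemize}
For instance, one may take
$L^\e_t=\sqrt\e\,W_t+\e\int_0^t\!\int f(z)\widetilde N^{\e^{-1}}(dz,ds)$, where
$W$ is a Wiener process in $Y$, $\widetilde N^{\e^{-1}}$ is an independent
compensated Poisson measure as in \cite{WZZ}, and the jumps $f$ are bounded,
square integrable and symmetrically distributed.

For measurable $h:\R_+\to Y$ define the action
\[
Q(h)=\int_0^\infty\Lambda^*(h(t))\,dt,\qquad
\Lambda^*(\phi)=\sup_{\xi\in Y}
\big\{(\xi,\phi)_Y-\log\EE e^{(\xi,L_1)_Y}\big\}.
\]
The function $\Lambda^*$ is convex and even, and $\Lambda^*(0)=0$. Since
$\log\EE e^{(\xi,L_1)}\lesssim\|\xi\|_Y^2$ for $\|\xi\|_Y\le1$, we have
$\Lambda^*(\phi)\gtrsim\min(\|\phi\|_Y,\|\phi\|_Y^2)$. Hence
\begin{equation}\label{split}
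h=h_1+h_2,\qquad \|h_1\|_{L^1Y}+\|h_2\|^2_{L^2Y}\lesssim Q(h).
\end{equation}

Let $\cC_c=\{\int_0^\cdot h:Q(h)\le c\}$, and let $d_T$ be the uniform distance
between paths on $[0,T]$. De Acosta's theorem \cite{dA} is the LDP for $L^\e$
under (H2). It says that $\cC_c$ is compact for $d_T$ and that, for $\gamma>0$,
\begin{equation}\label{da}
\begin{aligned}
\limsup_{\e\to0}\e\log\PP\big(d_T(L^\e,\cC_c)\ge\gamma\big)&\le-c,\\
\liminf_{\e\to0}\e\log\PP\big(d_T(L^\e,{\textstyle\int_0^\cdot}h)<\gamma\big)
&\ge-Q(h).
\end{aligned}
\end{equation}

Write $\Gamma^h=\Gamma(\int_0^\cdot h)$ for the solution of the
\emph{skeleton equation}
\[
\partial_tu=i(\Delta u+\mu|u|^2u)+h,\qquad u(0)=0 .
\]
The norm of $L^8L^4$ is a scale invariant scattering norm. Define the
\emph{scattering threshold}
\[
K^*=\sup\Big\{K\ge0:\ \sup_{Q(h)\le K}\|\Gamma^h\|_{L^8L^4}<\infty\Big\},
\]
where the norm is $+\infty$ if $\Gamma^h$ is not global. The
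\emph{quasi-potential} $\cV:L^4\to[0,\infty]$ is the lower semicontinuous
envelope of
\[
\phi\mapsto\inf\{Q(h):\ \Gamma^h(t)=\phi\text{ for some }t\ge0\}.
\]
Put $\cV(O)=\inf_O\cV$ and $\cK_c=\{\cV\le c\}$. Let $\tau^\e$ be the lifespan
of $u^\e$. An event concerning $u^\e(t)$ is understood to include $t<\tau^\e$.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. Then $K^*>0$, and $K^*=\infty$ in the defocusing
case. The sets $\cK_c$, $c<K^*$, are compact in $L^4$, and $\cK_0=\{0\}$. For
every $a\in(0,K^*)$ the following hold.
\begin{itemize}
\item[(i)] {\rm(Lifespan)}
$\ \limsup_{\e\to0}\e\log\PP(\tau^\e\le e^{a/\e})\le a-K^*$.
\item[(ii)] {\rm(LDP)} Let $t_\e\to\infty$ with $t_\e\le e^{a/\e}$. For closed
$F\subset L^4$, and for open $O\subset L^4$ with $\cV(O)<K^*-a$,
\begin{align*}
\limsup_{\e\to0}\e\log\PP(u^\e(t_\e)\in F)&\le-\min\{\cV(F),K^*-a\},\\
\liminf_{\e\to0}\e\log\PP(u^\e(t_\e)\in O)&\ge-\cV(O).
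\end{align*}
In the defocusing case this is the full LDP with good rate function $\cV$.
\item[(iii)] {\rm(Orbit)} The set $\{u^\e(t):0\le t\le e^{a/\e}\}$ converges in
probability to $\cK_a$, in the Hausdorff distance of $L^4$.
\end{itemize}
\end{theorem}

\begin{proof}
The statements on $K^*$ are in Proposition \ref{skel}. We deduce the rest from
two loss of memory properties.
\begin{itemize}
\item[{\bf(M1)}] If $K<K^*$ and $Q(h),Q(h')\le K$, then for all $t\ge0$
\[
\|\Gamma^h(t)-\Gamma^{h'}(t)\|_4
\le C_K\int_0^t(1+t-s)^{-\beta}\|h(s)-h'(s)\|_Y\,ds .
\]
\item[{\bf(M2)}] Let $0<a<K<K^*$ and $\delta>0$. There is $D\in\N$ such that,
for every large $M\in D\N$ and with $s(t)=(D\lfloor t/D\rfloor-M)_+$, the event
\[
\Omega_\e=\Big\{\tau^\e>e^{a/\e},\ \sup_{t\le e^{a/\e}}
\|u^\e(t)-u^{\e,>s(t)}(t)\|_4\le\delta\Big\}
\]
satisfies $\limsup_{\e\to0}\e\log\PP(\Omega_\e^c)\le a-K$.
\end{itemize}
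They are verified in Sections \ref{sm1} and \ref{sm2}.

By (M1) and \eqref{split}, deleting the control before time $t-M$ changes
$\Gamma^h(t)$ by $O(M^{-\kappa})$, uniformly in $t$ and in $Q(h)\le K$. The set
$\{\Gamma^h(t):t\le M,\ Q(h)\le K\}$ is compact, by Lemma \ref{loc} and the
compactness of $\cC_K$. So $\cK_c$ is totally bounded for $c<K$, and therefore
compact. Taking $h'=0$ in (M1) gives $\cK_0=\{0\}$.

Assertion (i) follows from (M2) as $K\uparrow K^*$. For the others, note that
$u^{\e,>s(t)}(t)$ depends only on a window of noise of length at most $M+D$.
Lemma \ref{loc} and \eqref{da} thus give two facts.
\begin{itemize}
\item[(A)] Let $c<K^*$ and $s\ge0$. Outside an event of probability at most
$e^{-(c+o(1))/\e}$, the solution $u^{\e,>s}$ stays within $\delta$ of $\cK_c$ on
$[s,s+M+D]$.
\item[(B)] Let $Q(h)<K^*$, $t_0\le M$ and $t\ge M+D$. There is an event of
probability at least $e^{-(Q(h)+o(1))/\e}$, determined by the increments of
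$L^\e$ in $(t-M-D,t]$, on which
$\|u^{\e,>s(t)}(t)-\Gamma^h(t_0)\|_4\le\delta$.
\end{itemize}
In (B) we ask the noise to follow the zero control until time $t-t_0$, and $h$
afterwards. The $o(1)$ terms do not depend on $s$ or $t$.

If $0\le c<\min\{\cV(F),K^*-a\}$, choose $K>a+c$ and
$2\delta<\mathrm{dist}(\cK_c,F)$. Then (A) and (M2) give the upper bound in
(ii). For the lower bound choose $\Gamma^h(t_0)\in O$ with $Q(h)$ close to
$\cV(O)$. Then take $K>a+Q(h)$, $\delta$ small and $M\ge t_0$, and use (B) and
(M2).

Let $a<c<K^*$. Applying (A) to the $O(e^{a/\e})$ values of $s(t)$ shows that,
with probability tending to one, the orbit lies within $2\delta$ of $\cK_c$.
These compact sets decrease to $\cK_a$ as $c\downarrow a$.

Conversely, $Q(\theta h)\le\theta Q(h)$ for $0<\theta<1$, and (M1) gives
$\|\Gamma^h-\Gamma^{\theta h}\|_{L^\infty L^4}\lesssim1-\theta$ uniformly in
$Q(h)\le K$. So $\cK_a$ has a finite $\delta$-net of points $\Gamma^h(t_0)$ with
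$Q(h)<a$. Take $M$ larger than all these $t_0$. Apply (B) to
$\lfloor e^{a/\e}/(M+D)\rfloor$ disjoint windows, which are independent. With
probability tending to one, the orbit comes within $2\delta$ of every point of
the net. This proves (iii).
\end{proof}

\begin{corollary}[Arrhenius law]\label{exit}
Let $O\subset L^4$ be open with $0\in O$, and put
$\tau^\e_O=\tau^\e\wedge\inf\{t:u^\e(t)\notin O\}$. If
$\cV(O^c)=\cV(\overline O^{\,c})<K^*$, then
\[
\e\log\tau^\e_O\longrightarrow\cV(O^c)>0\qquad\text{in probability}.
\]
This applies to the ball $O=\{\|\phi\|_4<\rho\}$ for all but countably many
$\rho$ with $\cV(O^c)<K^*$.
\end{corollary}

\begin{proof}
Positivity holds because the compact sets $\cK_c$ decrease to $\{0\}$. If
$a<\cV(O^c)$, then $\cK_a$ is a compact subset of $O$. If
$\cV(\overline O^{\,c})<a<K^*$, then $\cK_a$ meets $\overline O^{\,c}$. Now use
Theorem \ref{main}(iii). For balls, the two infima agree at every continuity
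point of the monotone function $\rho\mapsto\cV(\{\|\phi\|_4\ge\rho\})$.
\end{proof}

\begin{remark}
In the focusing case, (i) is a lower bound on the lifespan; we do not prove a
matching upper bound. In the defocusing case every exponential time scale is
covered, but we do not construct an invariant measure at fixed $\e$.
\end{remark}

\section{Global bounds for the skeleton equation}\label{ske}

\begin{proposition}\label{skel}
We have $K^*>0$, and $K^*=\infty$ if $\mu=-1$. For $K<K^*$,
\begin{equation}\label{b0}
B_0(K):=\sup_{Q(h)\le K}
\big(\|\Gamma^h\|_{L^\infty E}+\|\Gamma^h\|_{L^8E}\big)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
(\emph{Step 1}) By \eqref{disp} and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{tri}
\|\cR(f_1f_2f_3)\|_{L^8L^4}\lesssim\prod_j\|f_j\|_{L^8L^4}.
\end{equation}
By Strichartz's estimates, $\|h_1\|_{L^1Y}+\|h_2\|_{L^2Y}$ controls $\cR h$ in
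$L^\infty H^1\cap L^{8/3}W^{1,4}$. This space embeds in $L^\infty E\cap L^8E$.
So \eqref{split} and \eqref{tri} give $K^*>0$.

For $K<K^*$, split $\R_+$ into boundedly many intervals on which the $L^8L^4$
norm of $u=\Gamma^h$ is small. On each of them use
\[
\|N(u)\|_{L^{8/5}W^{1,4/3}}\lesssim\|u\|_{L^8L^4}^2\|u\|_{L^{8/3}W^{1,4}} .
\]
This bounds $u$ in $L^\infty H^1\cap L^{8/3}W^{1,4}$ and proves \eqref{b0}.

(\emph{Step 2}) Let $\mu=-1$ and $Q(h)\le K$, with $K$ arbitrary. We use the
Morawetz identity (cf.\ \cite{LS}) with the weight $\chi=\langle x\rangle$. For
$h=0$ it reads
\[
\frac d{dt}\,2\,\mathrm{Im}\!\int\bar u\,\nabla\chi\cdot\nabla u
=\int\Big(4D^2\chi(\nabla u,\nabla\bar u)-\Delta^2\chi\,|u|^2
+\Delta\chi\,|u|^4\Big).
\]
Here $D^2\chi\ge\langle x\rangle^{-3}I$,
$-\Delta^2\chi=15\langle x\rangle^{-7}$ and $\Delta\chi\ge2\langle x\rangle^{-1}$.
So the right side dominates
\[
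\mathcal D(t)=\int\langle x\rangle^{-7}(|\nabla u|^2+|u|^2)
+\langle x\rangle^{-1}|u|^4 .
\]
The force adds terms $O\big(\|h\|_Y(\mathcal D^{1/2}+\mathcal D^{3/4})\big)$ to
this identity and to those for mass and energy. For $T$ below the lifespan put
\[
H=\sup_{[0,T]}(\|u\|_{H^1}^2+\|u\|_4^4)+\int_0^T\mathcal D .
\]
Since $\mathcal D\le H$, we get
$H\lesssim(\|h_1\|_{L^1Y}+\|h_2\|_{L^2Y})(H^{1/2}+H^{3/4})$. Hence $u$ is global
and $\|u\|_{L^\infty H^1}\le C_K$.

(\emph{Step 3}) Unforced defocusing solutions satisfy the interaction Morawetz
estimate $\|v\|_{L^4L^4}\lesssim\|v\|_{L^\infty H^1}$ of \cite{CKSTT}. So those
with data of $H^1$ norm at most $C_K$ are bounded in $L^8L^4$. By \eqref{tri}
and subdivision of time, a bound persists under any force for which
$\|h_1\|_{L^1Y}+\|h_2\|_{L^2Y}\le\delta_K$, with $\delta_K>0$ small. By
\eqref{split}, $\R_+$ is a union of boundedly many intervals on which $h$ is
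that small. Applying Step 2 at their left endpoints bounds $\|u\|_{L^8L^4}$ in
terms of $K$.
\end{proof}

\section{The verification of {\rm\bf(M1)}}\label{sm1}

We prove more than (M1), because the same estimate is needed for the stochastic
equation. Given $B,\eta,D$, call a function $u$ \emph{dispersive} on $[0,T]$ if
$u=u_1+u_2$ with
\[
\|u_1(t)\|_Z\le\eta,\qquad \|u_2(t)\|_E\le B,\qquad \|u_2\|_{L^8(I;E)}\le B
\]
for all $t\le T$ and all intervals $I\subset[0,T]$ of length at most $D$. Here
$u_1$ stands for the accumulated radiation and $u_2$ for the recent bursts.

\begin{proposition}\label{lip}
For every $B\ge1$ there are $\eta\in(0,1)$, $D\in\N$ and $C_B$ with the
following property. If $u=\Gamma(\ell)$ and $u'=\Gamma(\ell')$ are dispersive on
$[0,t]$, then
\begin{align}
\|u(t)-u'(t)\|_X&\le C_B\sum_{k\le t}(1+t-k)^{-\beta}m^0_k(\ell-\ell'),
\label{la}\\
\|u(t)-u'(t)\|_2^2&\le C_B\sum_{k\le t}m^0_k(\ell-\ell')^2 .\label{lb}
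\end{align}
\end{proposition}

By \eqref{b0}, skeleton solutions with $Q(h)\le K<K^*$ are dispersive with
$u_1=0$ and $B=B_0(K)+1$. So \eqref{la}, applied to controls cut off at time
$t$, gives (M1).

The proof needs two lemmas. Let $\omega(t)=1+t$, let $\theta=(\theta_1,\theta_2)$
be either $(0,0)$ or $(0.49,0.55)$, and set
\begin{align*}
\|w\|_\theta&=\|\omega^{\theta_1}w\|_{L^2L^{6,2}}
+\|\omega^{\theta_2}w\|_{L^2L^{8,2}},\\
\|F\|^*_\theta&=\|\omega^{\theta_1}F\|_{L^2L^{6/5,2}}
+\|\omega^{\theta_2}F\|_{L^2L^{24/19,2}} .
\end{align*}

\begin{lemma}\label{wei}
$\|\cR F\|_\theta\lesssim\|F\|_\theta^*$.
\end{lemma}

\begin{proof}
For $\theta=(0,0)$ this is the Lorentz form of \eqref{fv} with $q=6$ and $q=8$.
For the other case we claim that, for $R>0$,
\begin{equation}\label{far}
\begin{aligned}
\|S(\cdot)\phi\|_{L^2(R,\infty;L^{6,2})}&\lesssim R^{-1/2}\|\phi\|_{L^{6/5,2}},\\
\|S(\cdot)\phi\|_{L^2(R,\infty;L^{8,2})}&\lesssim R^{-9/16}\|\phi\|_{L^{6/5,2}} .
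\end{aligned}
\end{equation}
The first bound follows from \eqref{disp}. For the second, $S(\cdot)$ maps $L^2$
into $L^2L^6$, and by \eqref{disp} it maps $L^{42/37}$ into
$L^2(R,\infty;L^{42/5})$ with norm $O(R^{-9/14})$. Real interpolation with
parameters $(7/8,2)$ gives the claim.

Let $J_0=[0,1)$ and $J_n=[2^{n-1},2^n)$. For $t\in J_n$, the part of $F$ in
$J_{n-1}\cup J_n$ is handled by the unweighted estimate. Put
$f_m=2^{m\theta_1}\|F\|_{L^2(J_m;L^{6/5,2})}$. By \eqref{far} and Minkowski's
inequality, the part of $F$ in $\bigcup_{m\le n-2}J_m$ contributes to the two
weighted norms on $J_n$ at most a constant times
\[
\sum_{m\le n}2^{-(n-m)(1/2-\theta_1)}f_m\qquad\text{and}\qquad
2^{n(\theta_2-9/16+1/2-\theta_1)}\sup_mf_m .
\]
Since $\theta_1<1/2$ and $\theta_2-\theta_1<1/16$, both sequences have $\ell^2$
norm $O(\|f\|_{\ell^2})$.
\end{proof}

Let $\Theta(t)=\min(t^{-3/4},t^{-9/8})$. This kernel belongs to
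$L^1(\R_+)\cap L^{8/7}(\R_+)$.

\begin{lemma}\label{vol}
For every $B'$ there are $D\in\N$ and $C$ such that the following holds. Suppose
$0\le b\le B'$ on $\R$ and $\|b\|_{L^8(I)}\le B'$ for all intervals $I$ of
length $D$. If $f,g\ge0$ on $\R_+$, $g$ is locally bounded, and
$g\le f+\Theta*(bg)$, then $g\le f+C\,\Theta*f$.
\end{lemma}

\begin{proof}
Let $\rho_0=1$ and
\[
\rho_n=\sup_{t,\pm}\int_{\R_+^n}\prod_{j=1}^n\Theta(\sigma_j)\,
b\big(t\pm(\sigma_1+\dots+\sigma_j)\big)\,d\sigma .
\]
Then $\rho_{n+m}\le\rho_n\rho_m$. Using H\"older's inequality on the region
where all $\sigma_j\le D/n$, we obtain
\[
\rho_n\le\frac{(B'\|\Theta\|_{L^{8/7}})^n}{(n!)^{1/8}}
+nB'^n\|\Theta\|_{L^1}^{n-1}\int_{D/n}^\infty\Theta .
\]
Choose $n$, and then $D$, so that this is at most $1/2$. It follows that
$\rho_n$ decays exponentially.

The kernel at $(t,s)$ of the $n$th power of $g\mapsto\Theta*(bg)$ is an integral
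over chains $s=t_n<\dots<t_0=t$. Some gap has length at least $(t-s)/n$, and its
factor is at most $n^{9/8}\Theta(t-s)$. Integrating over the chains on the two
sides of that gap bounds the kernel by
$B'n^{9/8}\Theta(t-s)\sum_{j=1}^n\rho_{j-1}\rho_{n-j}$. Now sum the Neumann
series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lip}]
Constants may depend on $B$, but not on $\eta$ or on the length of the time
interval.

(\emph{Step 1}) Write $N(u)-N(u')=V(u-u')$, where $V$ is a complex function with
$|V|\lesssim|u|^2+|u'|^2$. Split $V=V_1+V_2$ with
$|V_j|\lesssim|u_j|^2+|u_j'|^2$, and extend both parts by zero in time. Then
$\|V_1\|_{L^{3/2,\infty}\cap L^2}\lesssim\eta^2$. The function
$b=\|V_2\|_{L^{4/3}\cap L^2}$ is $O(B^2)$, both pointwise and in $L^8$ on
intervals of length $D$. With $G=L^4+L^8$, H\"older's inequality gives
\begin{equation}\label{hol}
\begin{gathered}
\|V_2w\|_{L^{8/7}\cap L^{4/3}}\lesssim b\|w\|_G,\qquad
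\|Vw\|_{4/3}\lesssim\|w\|_G,\\
\|V_1w\|^*_\theta\lesssim\eta^2\|w\|_\theta .
\end{gathered}
\end{equation}
Note also that $L^{8/7}\cap L^{4/3}\subset L^{6/5,2}\cap L^{24/19,2}$.

For $z\in L^\infty_{loc}L^4$, the linear equation $w=z+\cR(Vw)$ has a unique
solution in $L^\infty_{loc}L^4$. We claim that
\begin{equation}\label{res1}
\|w\|_\theta+\|Vw\|^*_\theta\lesssim\|z\|_\theta .
\end{equation}
The function $Vw$ is bounded in $L^{8/7}\cap L^{4/3}$ and compactly supported in
time. So $\|w\|_\theta$ is finite whenever $\|z\|_\theta$ is.

Put $g=\|w\|_G$ and $f=\|z+\cR(V_1w)\|_G$. By \eqref{disp} for $q=4,8$ and
\eqref{hol}, we have $g\le f+C\Theta*(bg)$. Fix $D$ by Lemma \ref{vol}, so that
$g\lesssim f+\Theta*f$. Convolution with $\Theta$ is bounded for the norm
$\|\omega^{\theta_2}\cdot\|_{L^2}$. For $\theta_2=0.55$ this follows from
\[
\omega(t)^{\theta_2}\Theta(t-s)\lesssim
\omega(s)^{\theta_2}\Theta(t-s)+\omega(t-s)^{\theta_2-9/8},
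\]
because $\omega^{\theta_2-9/8}\in L^2$ and
$\|f\|_{L^1}\lesssim\|\omega^{\theta_2}f\|_{L^2}$. Hence, by Lemma \ref{wei} and
\eqref{hol},
\[
\|V_2w\|^*_\theta\lesssim\|\omega^{\theta_2}g\|_{L^2}
\lesssim\|z\|_\theta+\eta^2\|w\|_\theta .
\]
Lemma \ref{wei} then gives $\|w\|_\theta\lesssim\|z\|_\theta+\eta^2\|w\|_\theta$.
Choosing $\eta$ small proves \eqref{res1}.

(\emph{Step 2}) Let $\zeta_k$ be the blocks of $\ell-\ell'$. Let $\chi$ be
smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
\[
z(\zeta_k)=y_k+\cR F_k,\qquad y_k=\chi(\cdot-k)\zeta_k,\qquad
F_k=i\Delta y_k-\chi'(\cdot-k)\zeta_k .
\]
Both $y_k$ and $F_k$ are supported in $[k,k+2]$, and
$\|y_k\|_{H^2}+\|F_k\|_{L^1\cap L^2}\lesssim m_k^0$. Take
$z=\sum_{k\le t}z(\zeta_k)$ and $\theta=(0,0)$. Then $w=u-u'$ on $[0,t]$, and
$\|z\|_\theta^2\lesssim\sum_{k\le t}(m^0_k)^2$. Now \eqref{res1} and \eqref{l2}
give \eqref{lb}.

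(\emph{Step 3}) By linearity and translation in time, \eqref{la} follows once we
show that $\|w(t)\|_X\lesssim\omega(t)^{-\beta}$ for all $t$ when $z=z(\zeta_0)$
and $m_0^0=1$. Take $\theta=(0.49,0.55)$. For $t\le4$ use Gronwall's lemma in
$L^4$, and \eqref{res1} and \eqref{l2} in $L^2$. Let now $t\ge4$.

By \eqref{res1}, $\|\omega^{0.55}g\|_{L^2}\lesssim1$. So by \eqref{hol}, the
source $\Phi=F_0+Vw$ is bounded in $L^1L^{4/3}\cap L^2L^{4/3}$. Write
$w(t)=\cR\Phi(t)=w_-+w_+$, where $w_-$ comes from times $s<t/2$. By
\eqref{disp}, and by Strichartz's estimate with source in $L^{8/5}L^{4/3}$,
\[
\|w_-\|_4\lesssim t^{-3/4},\qquad\|w_-\|_2\lesssim1 .
\]
By \eqref{l2} and \eqref{res1}, $\|w_+\|_2\lesssim t^{-0.49}$. For
$0<\sigma<1$, the Cauchy--Schwarz inequality on $[t/2,t-\sigma]$ gives
\[
\|w_+\|_4\lesssim\int_{t/2}^t(t-s)^{-3/4}g(s)\,ds
\lesssim\sigma^{-1/4}t^{-0.55}+\sigma^{1/4}\sup_{[t-\sigma,t]}\|w\|_4 .
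\]
For a small fixed $\sigma$, the last term is absorbed in the supremum of
$\omega^{0.55}\|w\|_4$ over bounded time intervals. Thus
$\|w(t)\|_4+\|w_+\|_4\lesssim t^{-0.55}$. Finally,
$\|\cdot\|_r\le\|\cdot\|_2^{0.32}\|\cdot\|_4^{0.68}$ gives
$\|w_-\|_r\lesssim t^{-0.51}$ and $\|w_+\|_r\lesssim t^{-0.53}$.
\end{proof}

\section{The verification of {\rm\bf(M2)}}\label{sm2}

In this section $\ell=L^\e$ with $\e\le1$. We identify sets of paths with events
and write $m_k=m_k(L^\e)$. The blocks of $L^\e$ are independent and, up to a
shift in time, identically distributed.

\begin{lemma}\label{noise}
There are constants $C,c>0$, depending only on $L$, with the following
properties.
\begin{itemize}
\item[(i)] $\EE m_k^2\le C\e$.
\item[(ii)] For $A\ge C$ and finite $I\subset\N_0$,
\[
\PP\Big(\sum_{k\in I}\min(m_k,m_k^2)>A(1+\e|I|)\Big)\le e^{-cA/\e}.
\]
\item[(iii)] Let $d(\ell,\ell')=\sum_kc_km_k(\ell-\ell')$ be a finite sum with
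$0\le c_k\le1$ and $\sum c_k^2\le50$. If $\PP(\mathcal S)>1/2$, then
$d(L^\e,\mathcal S)\le A$ outside an event of probability at most
$2e^{(C-A)/\e}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Doob's inequality. Since $\cosh\sqrt{\cdot}$ is convex, in a Hilbert
space we have
\[
\cosh\|x+y\|+\cosh\|x-y\|\le2\cosh\|x\|\cosh\|y\| .
\]
So (H1) and (H2) give $\EE\cosh(\lambda\|L_n\|_Y)\le e^{C\lambda^2n}$ for
$0\le\lambda\le4$. Doob's inequality then yields
\begin{equation}\label{cosh}
\EE\cosh(\lambda m_k/\e)\le e^{C\lambda^2/\e},\qquad 0\le\lambda\le2,
\end{equation}
at first with an extra factor $2$. If $\lambda^2\ge\e$, this factor is absorbed
in $C$. Otherwise use
$\cosh(\lambda m/\e)-1\le(\lambda^2/\e)(\cosh(m/\sqrt\e)-1)$.

By \eqref{cosh}, $\PP(m_k>x)\le2e^{-2c\min(x,x^2)/\e}$ for some $c>0$. Hence
$\EE e^{c\min(m_k,m_k^2)/\e}\le3$, and (ii) follows from Chebyshev's inequality.

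For (iii), pass to a subset of $\mathcal S$ that is compact in the product of
the Skorokhod topologies of the blocks. Then $f=d(\cdot,\mathcal S)$ is lower
semicontinuous, and so measurable. Resampling block $k$ changes $f$ by at most
$c_k(m_k+m_k')$. By Jensen's inequality and symmetrization, the $k$th martingale
difference $f_k$ of $f$ satisfies
\[
\EE[e^{\pm f_k/\e}\mid\ell_0,\dots,\ell_{k-1}]\le\EE\cosh(2c_km_k/\e).
\]
Therefore $\EE e^{\pm(f-\EE f)/\e}\le e^{C'/\e}$, by \eqref{cosh}. Since
$\PP(f=0)\ge1/2$, we get $\EE f\le C'+\e\log2$, and (iii) follows.
\end{proof}

Fix $0<a<K<K^*$ and put $B=2(B_0(K)+1)$. Take $\eta,D,C_B$ from Proposition
\ref{lip}. We may assume $\delta\le\eta$. Let $T=\lceil e^{a/\e}\rceil$ and
$M\in D\N$. We define three sets of paths.

\smallskip
\emph{The set $\cE$.} It consists of the paths such that
\begin{equation}\label{mass}
\sum_{k\in I}m_k^2\le A_1(1+\e|I|)\quad
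\text{for all integer intervals }I\subset[0,T].
\end{equation}
Lemma \ref{noise}(ii) with $|I|=1$ bounds all the $m_k$. Using it also for
general $I$, we fix $A_1$, independent of $M$, such that
$\PP(\cE^c)\le\frac12e^{-K/\e}$ for small $\e$.

\smallskip
\emph{The set $\cA$.} It consists of the paths such that
\[
d_{M+D}\big(\ell(s+\cdot)-\ell(s),\cC_K\big)<\gamma\quad
\text{for all }s\in D\N_0,\ s\le T .
\]
By Lemma \ref{loc} and \eqref{b0}, we can choose $\gamma=\gamma(M)$ so that, on
$\cA$, each of these $u^{>s}$ exists on $[s,s+M+D]$ and has norm at most $B/2$
there, both in $L^\infty E$ and in $L^8E$. By \eqref{da}, each window fails with
the same probability $\pi_\e\le e^{-(K+o(1))/\e}$.

\smallskip
\emph{The sets $\cG_t$, $t\le T$.} Call a path \emph{good up to $t$} if its
solution exists on $[0,t]$ and
\[
\|u(t')-u^{>s(t')}(t')\|_Z\le\delta\quad\text{for all }t'\le t .
\]
Let $\cG_t$ be the set of $\ell\in\cA$ such that every $\ell^{\le n}$,
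$n\in\N_0$, is good up to $t$. Taking $n\ge t$ shows that $\ell$ itself is then
good.

\smallskip
All three sets are invariant under $\ell\mapsto-\ell$, and are mapped into
themselves by $\ell\mapsto\ell^{\le n}$. On an interval of length $D$ the
function $s(\cdot)$ takes at most two values. Therefore, \emph{on $\cG_t$ the
solution $u$ and all the $u^{\le n}$ are dispersive on $[0,t]$.} Since
$\PP(\cA^c)\le(T+1)\pi_\e$, property (M2) follows from the next proposition.

\begin{proposition}\label{ind}
For all large $M\in D\N$, and then all small $\e$, we have
$\PP(\cA\setminus\cG_T)\le e^{-K/\e}$.
\end{proposition}

We first show that the response to old noise is small with high probability. We
then show that this smallness improves the bound that defines $\cG_t$.

\begin{lemma}\label{conc}
There is $A_2$, independent of $M$, such that the following holds for all $\e$
small in terms of $M$. If $t\le T$ and $\PP(\cA\setminus\cG_t)\le e^{-K/\e}$,
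then for every integer $n\in[0,t]$
\[
\PP\Big(\cG_t\cap\big\{\|u^{\le n}(t)\|_X>A_2(1+t-n)^{-\kappa}\big\}\Big)
\le T^{-20}e^{-K/\e}.
\]
\end{lemma}

\begin{proof}
Put $R=1+t-n$ and $\Psi(\ell)=R^\kappa u^{\le n}(t)$. Let
$c_k=R^\kappa(1+t-k)^{-\beta}$ for $k<n$, and $c_k=0$ otherwise. Then $c_k\le1$
and $\sum c_k^2\le1/(2\kappa)=50$. With $d$ as in Lemma \ref{noise}(iii),
\eqref{la} gives
\begin{equation}\label{onG}
\|\Psi(\ell)-\Psi(\ell')\|_X\le C_B'\,d(\ell,\ell'),\qquad\ell,\ell'\in\cG_t .
\end{equation}

Define $\widetilde\Psi=\Psi/\max(1,\|\Psi\|_X)$ on $\cG_t$, and
$\widetilde\Psi=0$ elsewhere. This is an odd function of the first $T+M+D$
blocks, so $\EE\widetilde\Psi=0$ by (H1). Martingale differences in $L^q$,
$2\le q<\infty$, satisfy $\EE\|\sum f_k\|_q^2\le(q-1)\sum\EE\|f_k\|_q^2$; see
\cite{Pi}. Let $\ell^{(k)}$ be $\ell$ with block $k$ resampled. Taking $q=r$ and
$q=4$, and using Jensen's inequality and \eqref{onG}, we obtain
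\begin{align*}
\EE\|\widetilde\Psi\|_X^2
&\lesssim\sum_{k<T+M+D}\EE\|\widetilde\Psi(\ell)-\widetilde\Psi(\ell^{(k)})\|_X^2\\
&\lesssim\e+\sum_{k<T+M+D}\PP\big(\ell\in\cG_t,\ \ell^{(k)}\notin\cG_t\big).
\end{align*}
In the last event, either $\ell^{(k)}\in\cA\setminus\cG_t$, or one of the at
most $M+D$ windows that contain block $k$ fails for $\ell^{(k)}$. So the sum is
at most
\[
(T+M+D)\big(e^{-K/\e}+(M+D)\pi_\e\big).
\]
This tends to zero because $a<K$. Also $\PP(\cG_t^c)\le e^{-K/\e}+(T+1)\pi_\e$.

Thus $\mathcal S=\cG_t\cap\{\|\Psi\|_X<1\}$ has probability greater than $1/2$
for small $\e$, uniformly in $t$ and $n$. By \eqref{onG}, on $\cG_t$ we have
$\|\Psi\|_X\le1+C_B'd(\ell,\mathcal S)$. Apply Lemma \ref{noise}(iii) with
$A=C+K+21a$, and take $A_2=1+C_B'A$.
\end{proof}

\begin{lemma}\label{imp}
For all large $M$, and then all small $\e$, the following holds. Let $t\le T$
and $\ell\in\cG_t\cap\cE$. Suppose that
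\begin{equation}\label{old}
\|u^{\le n}(t')\|_X\le(A_2+1)(1+t'-n)^{-\kappa},\qquad n\in\N_0,\ n\le t'\le t .
\end{equation}
Then $\|u(t)-u^{>s}(t)\|_Z\le\delta/2$ for every $s\in D\N_0$ with
$M/2\le t-s\le M+D$.
\end{lemma}

\begin{proof}
Let $M_1$ be a large integer, to be chosen after $M$, and let $\e\le1/M_1$.
Implicit constants depend only on $B,A_1,A_2$. Put $s_1=(s-M_1)_+$ and
$v=u^{\le s_1}$.

(\emph{Step 1}) We show that the old radiation is small:
\begin{equation}\label{rad}
\sup_{s\le t'\le t}\|v(t')\|_Z\le\delta_1(M_1),\qquad
\delta_1(M_1)\to0\ \text{ as }M_1\to\infty .
\end{equation}
If $s_1=0$, then $v=0$. Otherwise $t'-s_1\ge M_1$, and \eqref{old} gives the
bound in $L^4$. Let $\sigma=M_1^{-1/2}$. For every $R>0$ we can write
\[
v(t')=\phi_1+\phi_2,\qquad\|\phi_1\|_2^2\lesssim\sigma^2R,\qquad
\|\phi_2\|_r\lesssim R^{-\kappa}.
\]
Indeed, if $R\le t'-s_1$, take $\phi_1=0$. Otherwise take
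$\phi_2=u^{\le n}(t')$ with $n=\lfloor t'-R\rfloor_+$, recalling that
$u^{\le0}=0$. Then \eqref{lb} and \eqref{mass} give
$\|\phi_1\|_2^2\lesssim1+\e R\lesssim\sigma^2R$.

Since $\kappa r=r-3$, Chebyshev's inequality with $R=1/(\sigma y)$ yields
\[
y^3\big|\{|v(t')|>y\}\big|\lesssim\sigma^2Ry+(Ry)^{3-r}=\sigma+\sigma^{r-3}
\qquad\text{for all }y>0 .
\]
This proves \eqref{rad}.

(\emph{Step 2}) Delete the noise in $(s_1,s]$, and let
$\tilde u=\Gamma(\ell^{\le s_1}+\ell^{>s})$. The remainder
$w=\tilde u-v-u^{>s}$ vanishes on $[0,s]$ and solves
\[
w=\cR\big[N(v+u^{>s}+w)-N(v)-N(u^{>s})\big].
\]
As long as $\|w\|_4\le1$, the bracket is $O(\|w\|_4+\delta_1)$ in $L^{4/3}$. By
Gronwall's lemma and Strichartz's estimate, for large $M_1$ the solution
$\tilde u$ exists on $[0,t]$ and $\|w\|_{L^2\cap L^4}\le C(B,M)\delta_1$. We
choose $M_1$ so large that
\begin{equation}\label{gap}
\|\tilde u-u^{>s}\|_Z\le\delta/4\quad\text{on }[s,t].
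\end{equation}
On $[0,s)$ we have $\tilde u=u^{\le s_1}$. Since $s\in D\N_0$, \eqref{gap} shows
that $\tilde u$ is dispersive on $[0,t]$.

(\emph{Step 3}) By \eqref{mass}, $\sum_{s_1\le k<s}m_k^2\le2A_1$. Proposition
\ref{lip} and the Cauchy--Schwarz inequality give
\[
\|u(t)-\tilde u(t)\|_4\lesssim M^{-\kappa},\qquad
\|u(t)-\tilde u(t)\|_2\lesssim1 .
\]
Interpolating to $L^3$, we get $\|u(t)-\tilde u(t)\|_Z\lesssim M^{-\kappa/2}$,
with a constant independent of $M_1$. For large $M$ this is at most $\delta/4$.
Together with \eqref{gap}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ind}]
Fix $M$ as in Lemma \ref{imp}, and let $t_j=jT^{-16}$ for $0\le j\le T^{17}$.
Let $\cB_j$ be the union, over the integers $n\le t_j$, of the events in Lemma
\ref{conc} with $t=t_j$. We claim that
\begin{equation}\label{incl}
(\cA\cap\cE)\setminus\cG_{t_{j+1}}\subset\cB_0\cup\dots\cup\cB_j .
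\end{equation}

Suppose that $\ell$ belongs to the left side but not to the right side. Let
$t_*=\sup\{t\le T:\ell\in\cG_t\}$. Then $t_*\le t_{j+1}$. Also $t_*\ge M$,
because $s(t)=0$ for $t\le M$.

Each $u^{\le n}$ is dispersive on $[0,t]$ for $t<t_*$, and so are its
translates in space. Compare it with the zero solution and with these translates
by means of \eqref{lb}. This gives
\[
\|u^{\le n}(t)\|_{H^1}^2\lesssim\sum_{k\le T}m_k^2\lesssim T .
\]
After time $n$ the function $u^{\le n}$ solves the unforced equation, so
$\|\partial_tu^{\le n}\|_{H^{-1}}\lesssim T^{1/2}$. Interpolation and the
embedding $H^{3/4}\subset X$ yield
\[
\|u^{\le n}(t)-u^{\le n}(t')\|_X\lesssim T^{1/2}|t-t'|^{1/8},
\qquad n\le t,t'<t_* .
\]
Over one step of the grid this is $O(T^{-3/2})$. The grid contains the integers,
and $\ell\in\cG_{t_i}\setminus\cB_i$ whenever $t_i<t_*$. Hence \eqref{old} holds
for all $t<t_*$. It then holds for every $\ell^{\le n}$ in place of $\ell$ as
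well.

Consider any one of the finitely many paths $\ell^{\le n}$, $n\le T$, and denote
its solution again by $u$. It is bounded in $L^4$ on $[0,t_*)$, so it extends
past $t_*$. Put $s=s(t_*)$. If $s=0$, then $u=u^{>s}$. Otherwise Lemma \ref{imp}
gives $\|u(t)-u^{>s}(t)\|_Z\le\delta/2$ for $t$ slightly smaller than $t_*$.

By Lemma \ref{loc}, $u-u^{>s}$ is continuous in $H^1$ after time $s$. Moreover
$s(t)=s$ for $t$ slightly larger than $t_*$. So all these paths are good up to a
time beyond $t_*$. This contradicts $\ell\notin\cG_{t_{j+1}}$ if $t_*=t_{j+1}$,
and it contradicts the definition of $t_*$ otherwise. Thus \eqref{incl} holds.

We now prove $\PP(\cA\setminus\cG_{t_j})\le e^{-K/\e}$ by induction on $j$. For
$j=0$ the set is empty. If the bound holds up to $j$, then Lemma \ref{conc}
applies at $t_0,\dots,t_j$, and \eqref{incl} gives
\[
\PP(\cA\setminus\cG_{t_{j+1}})
\le\tfrac12e^{-K/\e}+T^{17}(T+1)T^{-20}e^{-K/\e}\le e^{-K/\e}.
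\]
The last grid point is $T$. This proves the proposition, and with it (M2) and
Theorem \ref{main}.
\end{proof}

\end{document}
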